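\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\title[A monotonicity formula for quadratic systems]{A monotonicity formula for quadratic systems with mass control in arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Fellner, Morgan and Tang proved that quasi-positive reaction-diffusion systems with mass control and slightly super-quadratic growth have global classical solutions in every space dimension. We give a short proof of their theorem, including the polynomial bound and the exponential decay, in the whole space and in smooth bounded domains. The proof consists of a monotonicity formula for an average of heat flows of the total mass, followed by one application of Duhamel's formula. It needs no H\"older estimate for equations with rough coefficients and no interpolation inequality. The admissible growth exponent is explicit and depends only on the dimension and on the ratio of the extreme diffusion coefficients.
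\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main results}

This paper is concerned with the global solvability of the system
\begin{equation}\label{sys}
\begin{cases}
\pa_t u_i-d_i\Delta u_i=f_i(u), &(x,t)\in Q_T:=\Omega\times(0,T),\\
\pa_\nu u_i=0, &(x,t)\in\pa\Omega\times(0,T),\\
u_i(x,0)=u_{i0}(x), &x\in\Omega,
\end{cases}
\end{equation}
for concentrations $u=(u_1,\ldots,u_N)$ in $\Omega\subset\R^n$, $n\ge1$. Here $\nu$ is the outward unit normal and the diffusion coefficients $d_i>0$ are arbitrary. We put
\begin{equation}\label{alpha}
a:=\min_i d_i,\qquad b:=\max_i d_i,\qquad \alpha:=\frac12\Bigl(\frac{a}{2b}\Bigr)^{n}.
\end{equation}
The hypotheses are those of \cite{FMT20}, with ``$\varepsilon$ sufficiently small'' made explicit.
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item\label{A1} (Domain) $\Omega$ is a bounded domain with $C^\infty$ boundary, lying locally on one side of it, or $\Omega=\R^n$. In the latter case the boundary condition is void.
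\item\label{A2} (Initial Data) $0\le u_{i0}\in L^\infty(\Omega)$ for every $i$.
\item\label{A3} (Mass Control) For some $K_0\ge0$ and $K_1\in\R$,
\[
\sum_{i=1}^N f_i(u)\le K_0+K_1\sum_{i=1}^N u_i\qquad\text{on }\R^N_+:=[0,\infty)^N.
\]
\item\label{A4} (Quasi-positivity) Each $f_i$ is locally Lipschitz, and $f_i(u)\ge0$ whenever $u\in\R_+^N$ and $u_i=0$.
\item\label{A5} (Growth) For some $K>0$ and $0\le\varepsilon\le\alpha$, and for all $i$ and $u$,
\[
|f_i(u)|\le K(1+|u|^{2+\varepsilon}).
\]
\end{enumerate}

\begin{definition}\label{def}
A classical solution on $(0,T)$ is a function $u\in C^{2,1}(\overline\Omega\times(0,T))^N$ which is bounded on $Q_{T'}$ for each $T'<T$, satisfies the equations and the boundary condition pointwise, and tends to $u_0$ in $L^p_{\rm loc}(\overline\Omega)$ as $t\downarrow0$ for all $p<\infty$.
\end{definition}

We prove the following theorem, which is \cite[Theorem 1.1]{FMT20} with explicit exponents.

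\begin{theorem}[Global existence of classical solutions]\label{thm:main}\hfill\\
Let \eqref{A1}--\eqref{A5} hold. Then \eqref{sys} has a unique global classical solution, and this solution is nonnegative. In addition:
\begin{itemize}
\item[(i)] If $K_1=0$, then
\[
\|u_i(t)\|_{L^\infty(\Omega)}\le L_0\bigl(1+t^{2/\alpha^2}\bigr)\qquad\text{for all }t\ge0,\ i=1,\ldots,N,
\]
where $L_0$ depends only on $\Omega,n,N,a,b,K,K_0$ and the norms $\|u_{j0}\|_{L^\infty(\Omega)}$.
\item[(ii)] If $K_0=0$ and $K_1<0$, then for each $\mu\in(0,|K_1|)$ there is $L_1>0$ such that
\[
\|u_i(t)\|_{L^\infty(\Omega)}\le L_1e^{-\mu t}\qquad\text{for all }t\ge0,\ i=1,\ldots,N.
\]
\end{itemize}
\end{theorem}

\begin{remark}[Notion of solution]
The arXiv version of \cite{FMT20} defines classical solutions to be $C^\infty$ for $t>0$ and continuous in time with values in $L^p(\Omega)$ for all $p>n$. Definition \ref{def} is the form of this notion that makes sense for merely Lipschitz $f$ and for non-integrable data in $\R^n$. By linear theory, our solution is $C^\infty$ for $t>0$ if $f$ is $C^\infty$. It is continuous in $L^p(\Omega)$ if $\Omega$ is bounded, or if $u_0\in L^p(\R^n)^N$ and $f(0)=0$. Conversely, a solution that is continuous in $L^p$ for all large $p$ is bounded on each $Q_{T'}$, by \eqref{A5} and Duhamel's formula, so it is covered by our uniqueness statement.
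\end{remark}

\begin{remark}[Generalisations]
The proof uses only the upper bound on $f_i$ in \eqref{A5}. A weighted sum $\sum_ic_if_i$ with $c_i>0$ is allowed in \eqref{A3}, as one sees by passing to the unknowns $c_iu_i$. Bounds that are uniform in time and other boundary conditions are treated in Section \ref{sec:appl}.
\end{remark}

Some growth restriction is necessary, because mass control and quasi-positivity do not exclude blow-up \cite{PS97,PS23}; see the survey \cite{Pie10} for background. The quadratic case, which includes binary reversible reactions and Lotka-Volterra systems, was settled by Kanel \cite{Kan90} for conservative systems in $\R^n$. Caputo, Goudon and Vasseur \cite{CGV19} and Souplet \cite{Sou18} gave other proofs under an additional entropy inequality. Theorem \ref{thm:main} is due to Fellner, Morgan and Tang \cite{FMT20}, who later obtained bounds uniform in time \cite{FMT21}. Following Kanel, they prove that $\int_0^t\sum_id_iu_i\,ds$ is H\"older continuous, by De Giorgi's method and reflection at the boundary. They then pass to $u$ through interpolation estimates for first and second derivatives of auxiliary functions.

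The closest previous simplifications that we know of are due to Bouton, Desvillettes and Dietert. In \cite{BDD25a,BDD25b} they obtain the H\"older estimate, with explicit constants, from a decay of oscillations based on comparison with the heat equation. They combine it with one-sided interpolation inequalities to treat quadratic systems for $n\le4$. In \cite{BDD26} they give a very short proof for the four-species reversible reaction when $n\le3$, using its entropy.

\medskip
Our proof dispenses with both the H\"older estimate and the interpolation. They are replaced by the following linear lemma, in which $S(s)=e^{s\Delta}$ is the heat semigroup of $\Omega$ with the Neumann condition.

\begin{lemma}[Subcritical Smoothing]\label{lem:key}\hfill\\
Assume \eqref{A1}--\eqref{A2} and put $m:=\sum_i\|u_{i0}\|_{L^\infty(\Omega)}$. Let $u$ be a nonnegative classical solution on $(0,T)$ of
\begin{equation}\label{lin}
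\pa_tu_i-d_i\Delta u_i=g_i(x,t),\qquad \pa_\nu u_i=0,\qquad u_i(\cdot,0)=u_{i0},
\end{equation}
where the $g_i$ are bounded and continuous in $Q_T$ and $\sum_ig_i\le A$ for a constant $A\ge0$. Then
\begin{equation}\label{key}
\sum_{i=1}^N S(d_i\tau)u_i(t-\tau)\le C_0(1+t)(m+At)\,\tau^{\alpha-1}\qquad\text{in }\Omega
\end{equation}
whenever $0<\tau<t<T$ and $\tau\le\tau_0$. The constants $\tau_0\in(0,1]$ and $C_0\ge1$ depend only on $\Omega,n,a,b$.
\end{lemma}

For quadratic reactions the scale-invariant rate in \eqref{key} would be $\tau^{-1}$. The extra factor $\tau^\alpha$ is what rules out blow-up.

\subsection{Outline of the proof of Theorem \ref{thm:main}}\hfill

\noindent{\bf\textit{Step 1: Monotonicity.}} Take $A=0$ for simplicity. As a function of $(\tau,s)$, the quantity $S(s)u_i(t-\tau)$ is transported in the variable $s$ with speed $d_i$. The interval $a\tau\le s\le2b\tau$ is therefore never left by any species, and all species enter it through its right end. A Harnack inequality for the heat equation shows that this influx is at least $\alpha/\tau$ times the content of the interval. Consequently
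\[
\tau\longmapsto\tau^{-\alpha}\int_{a\tau}^{2b\tau}S(s)\sum_{i=1}^Nu_i(t-\tau)\,ds
\]
is nondecreasing for small $\tau$, which gives Lemma \ref{lem:key}.

\noindent{\bf\textit{Step 2: Duhamel's formula.}} Let $M$ be the supremum of $1+\sum_iu_i$. Duhamel's formula on $(t-\tau,t)$ and \eqref{key} give $M\lesssim\tau^{\alpha-1}+\tau M^{2+\alpha}$. Taking for $\tau$ a small multiple of $M^{-1-\alpha}$ yields $M\lesssim M^{1-\alpha^2}$.

\medskip
Several ingredients have a history. Testing the summed equations against a backward solution is the duality method \cite{HMP87,Pie10}, and monotonicity formulas built on backward heat kernels are familiar from geometric flows \cite{Str88}. Heat kernels with different diffusivities were compared for two-component systems in \cite{MP92,HLV98} and recently in \cite{DA26}. In $\R^n$, the test function behind Step 1 is a self-similar supersolution of Barenblatt's equation $\pa_\tau\psi=\max\{a\Delta\psi,b\Delta\psi\}$, whose anomalous exponents are studied in \cite{KPV91}. The Harnack inequality is that of Li and Yau \cite{LY86}, extended to non-convex boundaries by Wang \cite{Wan97}. Choosing the time step according to the supremum is a standard device for semilinear heat equations, see \cite{QS19}. To our knowledge, the monotonicity formula and its use for \eqref{sys} are new.

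\medskip
\noindent\textbf{Organisation.} Lemma \ref{lem:key} is proved in Section \ref{sec:key}. Section \ref{sec:zero} treats $K_1=0$, and Section \ref{sec:gen} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:appl} contains two further uses of the argument. The Harnack inequality is immediate in $\R^n$; for bounded domains we include its proof, by the maximum principle, in Appendix \ref{app}. The only results taken from the literature are local existence and the basic facts listed next.

\medskip
\noindent\textbf{Notations and basic facts:}
\begin{itemize}[leftmargin=6mm]
\item We write $U:=\sum_iu_i$ for the total mass density.
\item The kernel $G(s,x,y)$ of $S(s)$ is nonnegative and smooth on $(0,\infty)\times\overline\Omega\times\overline\Omega$, and $S(s)1=1$.
\item Classical solutions of \eqref{lin} with bounded continuous $g_i$ satisfy Duhamel's formula
\begin{equation}\label{duhamel}
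u_i(t)=S(d_i\tau)u_i(t-\tau)+\int_{t-\tau}^tS(d_i(t-r))g_i(r)\,dr,\qquad0<\tau\le t<T.
\end{equation}
\end{itemize}

\section{Proof of key Lemma \ref{lem:key}}\label{sec:key}

\begin{lemma}[Harnack inequality in time]\label{lem:harnack}\hfill\\
There is $s_0>0$, depending only on $\Omega$ and $n$, such that for every $0\le h\in L^\infty(\Omega)$,
\begin{equation}\label{harnack}
S(s)h\le(s'/s)^n\,S(s')h\qquad\text{for }0<s\le s'\le s_0.
\end{equation}
\end{lemma}

\begin{proof}
If $\Omega=\R^n$, then $s^{n/2}G(s,x,y)=(4\pi)^{-n/2}e^{-|x-y|^2/4s}$ is nondecreasing in $s$, and any $s_0$ will do. For bounded $\Omega$ see Appendix \ref{app}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $\tau_0:=\min\{1,s_0/(2b)\}$ and fix $(x,t)\in Q_T$. For $0<\tau<t$ and $s>0$ define
\[
F_i(\tau,s):=\bigl[S(s)u_i(t-\tau)\bigr](x)\ge0,\qquad F:=\sum_{i=1}^NF_i.
\]
By Duhamel's formula from time $0$,
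\begin{equation}\label{rep}
F_i(\tau,s)=\bigl[S(s+d_i(t-\tau))u_{i0}\bigr](x)+\int_0^{t-\tau}\bigl[S(s+d_i(t-\tau-r))g_i(r)\bigr](x)\,dr.
\end{equation}
Since $s>0$, this is a $C^1$ function. Apart from the upper limit of integration, it depends on $(\tau,s)$ only through $s-d_i\tau$. Hence
\begin{equation}\label{transport}
\pa_\tau F_i+d_i\pa_sF_i=-\bigl[S(s)g_i(t-\tau)\bigr](x),
\end{equation}
and summation gives $\pa_\tau F\ge-\sum_id_i\pa_sF_i-A$. Now set
\[
\Phi(\tau):=\int_{a\tau}^{2b\tau}F(\tau,s)\,ds+2bA\tau^2.
\]
Differentiating, and then using $a\le d_i\le b$ and $F_i\ge0$, we find
\begin{equation}\label{flux}
\begin{aligned}
\Phi'(\tau)&\ge\sum_{i=1}^N\Bigl[(2b-d_i)F_i(\tau,2b\tau)+(d_i-a)F_i(\tau,a\tau)\Bigr]-(2b-a)A\tau+4bA\tau\\
&\ge b\bigl[F(\tau,2b\tau)+A\tau\bigr]\ge0.
\end{aligned}
\end{equation}
If $\tau\le\tau_0$, then \eqref{harnack} gives $F(\tau,s)\le(2b/a)^nF(\tau,2b\tau)$ for $a\tau\le s\le2b\tau$, and so
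\[
\Phi(\tau)\le2b\tau\Bigl(\frac{2b}{a}\Bigr)^n\bigl[F(\tau,2b\tau)+A\tau\bigr]\le\frac{\tau}{\alpha}\,\Phi'(\tau).
\]
Together with $\Phi'\ge0$, this proves the \emph{monotonicity formula}:
\begin{equation}\label{mono}
\tau\longmapsto\frac{\Phi(\tau)}{\min\{\tau,\tau_0\}^\alpha}\quad\text{is nondecreasing on }(0,t).
\end{equation}

By \eqref{rep}, $\lim_{\tau\uparrow t}\Phi(\tau)\le2bt(m+At)$. Moreover $t/\min\{t,\tau_0\}^\alpha\le(1+t)/\tau_0$, because $\tau_0\le1$ and $\alpha<1$. For $\tau<t$ with $\tau\le\tau_0$, \eqref{mono} therefore yields
\begin{equation}\label{Phi}
\Phi(\tau)\le\frac{2b}{\tau_0}(1+t)(m+At)\,\tau^\alpha.
\end{equation}
Finally, \eqref{harnack} gives $F_i(\tau,d_i\tau)\le2^nF_i(\tau,s)$ for $s\in[d_i\tau,2d_i\tau]\subset[a\tau,2b\tau]$. Averaging over these $s$ and summing over $i$, we get
\begin{equation}\label{avg}
\sum_{i=1}^NF_i(\tau,d_i\tau)\le\frac{2^n}{a\tau}\,\Phi(\tau).
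\end{equation}
Now \eqref{Phi} and \eqref{avg} give \eqref{key} with $C_0=2^{n+1}b/(a\tau_0)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} with $K_1=0$}\label{sec:zero}

We recall the classical local theory, which rests on the contraction principle for \eqref{duhamel}; see \cite{Rot84,Pie10,QS19}.

\begin{proposition}[Local existence]\label{prop:local}\hfill\\
Under \eqref{A1}, \eqref{A2} and \eqref{A4}, system \eqref{sys} has a unique maximal classical solution, defined on an interval $(0,T_{\max})$. It is nonnegative, and if $T_{\max}<\infty$ it is unbounded on $Q_{T_{\max}}$.
\end{proposition}

\begin{proposition}[A priori bound]\label{prop:apriori}\hfill\\
In the setting of Lemma \ref{lem:key}, let $T<\infty$ and suppose also that $g_i\le B(1+U)^{2+\alpha}$ in $Q_T$ for all $i$ and some $B>0$. Then
\begin{equation}\label{apriori}
\sup_{Q_T}U\le C_1\bigl[(1+T)(1+m+AT)\bigr]^{1/\alpha^2},
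\end{equation}
where $C_1$ depends only on $\Omega,n,N,a,b$ and $B$.
\end{proposition}

\begin{proof}
Put $M:=1+\sup_{Q_T}U$, which is finite by \eqref{duhamel}, and $E:=(1+T)(1+m+AT)$. We claim that
\begin{equation}\label{twoterms}
M\le C_0E\,\tau^{\alpha-1}+NB\tau M^{2+\alpha}\qquad\text{for all }0<\tau\le\tau_0.
\end{equation}
Indeed, for $\tau<t<T$, \eqref{duhamel} and \eqref{key} give
\[
U(t)\le C_0(1+T)(m+AT)\tau^{\alpha-1}+NB\tau M^{2+\alpha}.
\]
For $t\le\tau$, Duhamel's formula from time $0$ gives $U(t)\le m+NB\tau M^{2+\alpha}$. Since $C_0\tau^{\alpha-1}\ge1$, the claim follows.

Choose $\tau=cM^{-1-\alpha}$ with $c:=\min\{\tau_0,1/(2NB)\}$. This is admissible because $M\ge1$. The last term of \eqref{twoterms} is then at most $M/2$, so that
\[
M\le2C_0c^{\alpha-1}E\,M^{1-\alpha^2}.
\]
This is \eqref{apriori} with $C_1=(2C_0c^{\alpha-1})^{1/\alpha^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} with $K_1=0$]
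On $\R_+^N$ we have $|u|\le U$, so \eqref{A5} implies
\begin{equation}\label{growth}
f_i(u)\le K(1+U)^{2+\alpha}.
\end{equation}
For each $T<T_{\max}$, Proposition \ref{prop:apriori} applies with $g_i=f_i(u)$, $A=K_0$ and $B=K$. By Proposition \ref{prop:local} we conclude that $T_{\max}=\infty$, and \eqref{apriori} gives assertion (i).
\end{proof}

\section{Proof of Theorem \ref{thm:main} with condition \eqref{A3}}\label{sec:gen}

\begin{proof}[Proof of Theorem \ref{thm:main} with $K_1\neq0$]
As in \cite{FMT20}, let $w_i:=e^{-K_1t}u_i$, and put $W:=\sum_iw_i$. Then $w\ge0$ solves \eqref{lin} with
\[
g_i=e^{-K_1t}f_i(u)-K_1w_i,\qquad\sum_{i=1}^Ng_i\le K_0e^{-K_1t}.
\]

Let $K_1>0$ and suppose that $T_{\max}<\infty$. Then $\sum_ig_i\le K_0$, and \eqref{growth} gives
\[
g_i\le Ke^{3K_1T_{\max}}(1+W)^{2+\alpha}.
\]
Proposition \ref{prop:apriori} bounds $w$, and hence $u$, on $Q_T$ uniformly in $T<T_{\max}$. This contradicts Proposition \ref{prop:local}, so the solution is global.

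If $K_1<0$, then \eqref{A3} also holds with $K_1$ replaced by $0$, and the solution is global by Section \ref{sec:zero}.

It remains to prove (ii), so let $K_0=0$ and $K_1<0$. We have $f_i(0)\ge0$ by \eqref{A4} and $\sum_if_i(0)\le0$ by \eqref{A3}, hence $f(0)=0$. Using the Lipschitz condition for $U\le1$ and \eqref{growth} for $U\ge1$, we find a constant $K'$ such that $f_i(u)\le K'U(1+U)^{1+\alpha}$ on $\R_+^N$. Since $U\le e^{-K_1t}U=W$,
\[
g_i\le K'W(1+U)^{1+\alpha}+|K_1|W\le(K'+|K_1|)(1+W)^{2+\alpha}.
\]
Thus Proposition \ref{prop:apriori} applies to $w$ with $A=0$ and with $B$ independent of $T$. It gives
\[
U(t)=e^{K_1t}W(t)\le C_1\bigl[(1+t)(1+m)\bigr]^{1/\alpha^2}e^{-|K_1|t},
\]
which implies (ii) and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Applications}\label{sec:appl}

In this section $\Omega$ is bounded. Neither statement below is needed for Theorem \ref{thm:main}.

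\subsection{Uniform-in-time bounds}
The monotonicity formula also recovers the bound of \cite{FMT21} for systems that dissipate mass.

\begin{corollary}
Assume \eqref{A1}--\eqref{A5}, with $K_0=K_1=0$ or with $K_1<0$. Then the solution is bounded on $\Omega\times(0,\infty)$.
\end{corollary}

\begin{proof}
The mass $y(t):=\int_\Omega U(x,t)\,dx$ satisfies $y'\le K_0|\Omega|+K_1y$, so it is bounded. Section \ref{sec:key} applies with $g_i=f_i(u)$ and $A=K_0$. For $t>1$ and $\tau\le\tau_0$, \eqref{mono} gives
\[
\Phi(\tau)\le(\tau/\tau_0)^\alpha\,\Phi(1)\le2b\,(\tau/\tau_0)^\alpha\bigl(\Gamma\,y(t-1)+K_0\bigr),
\]
where $\Gamma$ is the maximum of $G$ on $[a,2b]\times\overline\Omega\times\overline\Omega$. For $t\le1$ we keep \eqref{Phi}. By \eqref{avg}, estimate \eqref{key} then holds with a constant in place of $(1+t)(m+At)$. The proof of Proposition \ref{prop:apriori} now works with $E$ independent of $T$.
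\end{proof}

\subsection{Other boundary conditions}

\begin{corollary}
Theorem \ref{thm:main} remains true if each species satisfies its own boundary condition, either $u_i=0$ on $\pa\Omega$, or $\pa_\nu u_i+\beta_iu_i=0$ on $\pa\Omega$ with a constant $\beta_i\ge0$.
\end{corollary}

\begin{proof}
The local theory is the same, and $u_i\ge0$ forces $\pa_\nu u_i\le0$ in both cases. We still let $S$ denote the Neumann semigroup. By comparison, \eqref{duhamel} and \eqref{rep} hold with ``$\le$''. By Green's formula, the right-hand side of \eqref{transport} gains the term $-d_i\int_{\pa\Omega}G\,\pa_\nu u_i\ge0$, so \eqref{transport} holds with ``$\ge$''. Only these inequalities are used in the subsequent estimates.
\end{proof}

\appendix
\section{Proof of the Harnack inequality in bounded domains}\label{app}

We follow the argument of Li and Yau \cite{LY86}. As in \cite{Wan97}, a weight compensates for the curvature of the boundary.

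\begin{proof}[Proof of Lemma \ref{lem:harnack} for bounded $\Omega$]
Adding to $h$ a constant which then tends to zero, we may assume $\inf h>0$. The function $\ell:=\log S(s)h$ is smooth on $\overline\Omega\times(0,\infty)$ and satisfies
\[
\ell_s=\Delta\ell+|\nabla\ell|^2,\qquad\pa_\nu\ell=0.
\]
It suffices to show that $-\ell_s\le n/s$ for $s\le s_0$, since integration in $s$ then gives \eqref{harnack}.

\smallskip
\noindent\emph{The weight.} Extend $\nu$ smoothly to $\overline\Omega$ and let $H:=\max|D\nu|$. On $\pa\Omega$ the vector $\nabla\ell$ is tangential, and differentiating $\nabla\ell\cdot\nu=0$ along it gives $\pa_\nu|\nabla\ell|^2\le2H|\nabla\ell|^2$. Fix $\varphi\in C^\infty(\overline\Omega)$ with
\[
\tfrac45\le\varphi\le\tfrac9{10}\quad\text{in }\overline\Omega,\qquad\pa_\nu\varphi=-2H\quad\text{on }\pa\Omega.
\]
For instance, take $\varphi=\frac{17}{20}+\frac1{20}\sin(40H\rho)$, where $\rho$ is smooth and equals the distance to $\pa\Omega$ near $\pa\Omega$. Then
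\[
P:=\varphi|\nabla\ell|^2-\ell_s\qquad\text{satisfies}\qquad\pa_\nu P\le0\quad\text{on }\pa\Omega.
\]

\smallskip
\noindent\emph{The differential inequality.} Let $\mathcal L:=\pa_s-\Delta-2\nabla\ell\cdot\nabla$. Differentiating the equation for $\ell$ gives $\mathcal L\ell_s=0$ and $\mathcal L|\nabla\ell|^2=-2|D^2\ell|^2$. Hence, by $2\varphi\ge\frac85$ and Young's inequality,
\begin{align*}
\mathcal LP&=-2\varphi|D^2\ell|^2-4D^2\ell(\nabla\ell,\nabla\varphi)-(\Delta\varphi+2\nabla\ell\cdot\nabla\varphi)|\nabla\ell|^2\\
&\le-\tfrac32|D^2\ell|^2+C\bigl(|\nabla\ell|^2+|\nabla\ell|^3\bigr),
\end{align*}
with $C$ depending only on $\varphi$. Moreover $-\Delta\ell=P+(1-\varphi)|\nabla\ell|^2$. Wherever $P\ge0$, we thus have $n|D^2\ell|^2\ge(\Delta\ell)^2\ge P^2+\frac1{100}|\nabla\ell|^4$. The quartic term absorbs the lower powers of $|\nabla\ell|$, and so
\begin{equation}\label{LP}
\mathcal LP\le-\frac3{2n}P^2+C_\Omega\qquad\text{wherever }P\ge0,
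\end{equation}
with $C_\Omega>0$ depending only on $\Omega$ and $n$.

\smallskip
\noindent\emph{The maximum principle.} Choose $s_0$ with $2C_\Omega s_0^2<n$, and let $0<\delta<s_0$. We claim that $P<n/(s-\delta)$ on $\overline\Omega\times(\delta,s_0]$. This holds for $s$ close to $\delta$. If it fails later, consider the first time $s$, and a point $x\in\overline\Omega$, at which equality occurs. There
\[
P\ge n/s_0,\qquad\pa_sP\ge-P^2/n,\qquad\nabla P=0,\qquad\Delta P\le0.
\]
The last two relations hold even if $x\in\pa\Omega$. Indeed, maximality then gives $\pa_\nu P\ge0$, so $\pa_\nu P=0$ and $\nabla P=0$. The quadratic form $D^2P$ is then nonpositive on all inward directions, hence on all directions.

It follows that $\mathcal LP\ge-P^2/n$ at this point. Now \eqref{LP} yields $P^2\le2nC_\Omega<n^2/s_0^2$, a contradiction. This proves the claim, and letting $\delta\downarrow0$ gives $-\ell_s\le P\le n/s$ on $(0,s_0]$.
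\end{proof}

\end{document}
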